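\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RM}{R^{\mathrm{BM}}}
\newcommand{\RB}{R^{\mathrm{BB}}}
\DeclareMathOperator{\hull}{TH}
\DeclareMathOperator{\strh}{SH}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\area}{area}

\title{A short proof of the star hull area formulas\\ for planar Brownian motion and bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Panzo showed that the star hulls of planar Brownian motion and bridge have expected areas $\frac{3\pi}{8}$ and $\frac{\pi}{4}$, by computing the joint Laplace transform of the time and place at which Brownian motion first hits a ray. We give a short proof of all three formulas. The strong Markov property yields a convolution equation for the discounted hitting distribution, and a common factor can be cancelled from its two sides. Each formula is then obtained by integrating what remains. No conformal invariance, Bessel processes, or stochastic calculus are needed.
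\end{abstract}

\noindent\textbf{Keywords:} Abel equation; planar Brownian bridge; planar Brownian motion; star hull; Wiener--Hopf equation.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 60D05, 60J65; Secondary 45E10.

\section{Introduction and main results}

The \emph{convex hull} of planar Brownian motion run for unit time has expected area $\frac{\pi}{2}$ \cite{El_Bachir}, and that of the planar Brownian bridge has expected area $\frac{\pi}{3}$ \cite{Majumdar}. The \emph{topological hull} $\hull(\mathcal{K})$ of a compact planar set $\mathcal{K}$ is the complement of the unbounded component of $\R^2\setminus\mathcal{K}$. For the bridge, its expected area is $\frac{\pi}{5}$ \cite{Garban_Ferreras}. To these three known values, Panzo \cite{Panzo} added the two for the \emph{star hull}
\[
\strh(\mathcal{K}):=\{sz:0\leq s\leq 1,\ z\in\mathcal{K}\}.
\]
The aim of this note is to prove his results more simply.

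Let $(W_t:t\geq 0)$ be planar Brownian motion started at the origin, and let $(B_t:0\leq t\leq 1)$ be the planar Brownian bridge from the origin to itself. Theorems 1 and 2 of \cite{Panzo} consist of the three values above, which are quoted there from the same sources, together with the following statement.

\begin{theorem}\label{thm:areas}
The star hulls of the traces $W_{[0,1]}$ and $B_{[0,1]}$ satisfy
\[
\E\big[\area\strh(W_{[0,1]})\big]=\frac{3\pi}{8},\qquad
\E\big[\area\strh(B_{[0,1]})\big]=\frac{\pi}{4}.
\]
In particular, $\E[\area\hull(W_{[0,1]})]\leq\frac{3\pi}{8}$.
\end{theorem}

Kramer-Bang, Panzo, and \v{S}ebek \cite{swallowing} have since lowered the last bound to $\frac{3\pi}{8}-\frac12$ by studying a smaller hull through the skew-product representation. They refer to \cite{Panzo} for the two star hull areas.

\subsection*{Hitting time and place of a ray}

We identify $\R$ with the horizontal axis. For $\rho>0$, let $T_\rho$ be the first time that $W$ visits the ray $[\rho,\infty)$, and let $X_\rho:=W_{T_\rho}\in[\rho,\infty)$. The next result is Theorem 3 of \cite{Panzo}. As usual, $\erfc(a)=\frac{2}{\sqrt\pi}\int_a^\infty e^{-u^2}\D u$.

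\begin{theorem}\label{thm:Laplace}
For all $\rho>0$ and $\lambda,\mu\geq 0$,
\[
\E\big[e^{-\lambda T_\rho-\mu X_\rho}\big]=\erfc\left(\sqrt{\rho\big(\sqrt{2\lambda}+\mu\big)}\right).
\]
\end{theorem}

Both theorems come from a single identity. Given $\rho,\lambda>0$, put
\begin{equation}\label{eq:notation}
m:=\sqrt{2\lambda},\qquad
k(x):=\frac{e^{-mx}}{\sqrt{\pi x}}\,\mathbf{1}_{\{x>0\}},\qquad
\nu(\mathrm{d}x):=\E\big[e^{-\lambda T_\rho};\,T_\rho<\infty,\,X_\rho\in\mathrm{d}x\big].
\end{equation}

\begin{proposition}\label{prop:key}
We have $\nu*k=k\,\mathbf{1}_{(\rho,\infty)}$ almost everywhere on $\R$.
\end{proposition}

Integrating this identity against $e^{-\mu x}$ gives Theorem \ref{thm:Laplace}. Integrating it against $1$ and against $k$ leads to the areas for Brownian motion and for the bridge, respectively.

By comparison, the proof in \cite{Panzo} maps a half-plane conformally onto the slit plane, disintegrates the time change into quadratic functionals of Bessel bridges of dimensions $1$ and $3$, and imports the Laplace transforms of those functionals. The bridge then requires a space-time transformation and Girsanov's theorem. None of these steps is used here.

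The closest work to ours is that of Byczkowski, Ma{\l}ecki, and Ryznar. In the language of relativistic stable processes, they treat our starting equation \eqref{eq:sweeping} in \cite{BMR_potentials}. They write down its solution, verify it by contour integration of Bessel functions, and appeal to potential theory to identify it as the hitting distribution. The integrand of Lemma \ref{lem:factor} below also appears in their subsequent computation of the Green function of a half-line. They give other derivations of $\nu$ in \cite{BMR_hitting,BMR_planar}, and Isozaki \cite{Isozaki} studies the same hitting problem by fluctuation theory.

Our tools are classical. Splitting a kernel into two one-sided factors is the idea of Wiener and Hopf, and the square root factors used here are familiar from diffraction by a half-plane \cite{Copson}. Removing such a factor by applying it a second time is Abel's trick. Proposition \ref{prop:key} has the same form as a standard first passage identity for L\'evy processes; see \cite{Alili_Kyprianou}. What we add is the observation that these devices give both theorems directly, without ever solving for $\nu$. No result from the papers cited above enters the proofs.

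\subsection*{Radial distances and densities}

The \emph{radial distances} of the two traces are
\[
\RM:=\max\big(W_{[0,1]}\cap\R\big),\qquad \RB:=\max\big(B_{[0,1]}\cap\R\big).
\]
For completeness we also recover Theorems 4--6 of \cite{Panzo}, although they are not needed for the areas; part (i) below goes back to \cite{BMR_hitting,BMR_planar}. Write $Z$ for a standard normal variable and $K_{1/4}(a)=\int_0^\infty e^{-a\cosh v}\cosh(v/4)\D v$ for the modified Bessel function.

\begin{corollary}\label{cor:laws}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Given $X_\rho=x$, the time $T_\rho$ has the one-dimensional first passage density $h_x(t)=x(2\pi t^3)^{-1/2}e^{-x^2/(2t)}$. The densities of $X_\rho$ and $T_\rho$ are, respectively,
\[
\frac{\sqrt\rho}{\pi x\sqrt{x-\rho}},\quad x>\rho,\qquad\text{and}\qquad
\frac{\rho\,e^{-\rho^2/(4t)}}{2(\pi t)^{3/2}}K_{1/4}\Big(\frac{\rho^2}{4t}\Big),\quad t>0.
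\]
\item We have $\RM\stackrel{d}{=}T_1^{-1/2}$, with density $\pi^{-3/2}e^{-r^2/4}K_{1/4}(r^2/4)$ for $r>0$, and
\[
\E\big[(\RM)^p\big]=\frac{\Gamma(p+\frac12)}{2^{p/2}\sqrt\pi\,\Gamma(\frac p2+1)},\qquad p>-\tfrac12.
\]
\item We have $\RB\stackrel{d}{=}\frac12|Z|$.
\end{enumerate}
\end{corollary}

\subsection{Organization of the paper}

Section \ref{sec:hulls} expresses the expected areas through the radial distances. Section \ref{sec:preliminaries} derives the convolution equation and factors its kernel. Proposition \ref{prop:key} and the two theorems are proven in Sections \ref{sec:key}--\ref{sec:areas}, and Corollary \ref{cor:laws} in Section \ref{sec:laws}. Section \ref{sec:open} poses two questions.

\section{Hulls and rays}\label{sec:hulls}

Let $\mathcal{K}$ be either of the two traces and let $R$ be its radial distance. A point $z\neq0$ lies in $\strh(\mathcal{K})$ exactly when $\mathcal{K}$ meets the ray $\{sz:s\geq1\}$. By rotational invariance, this has probability $\PP(R\geq|z|)$. Tonelli's theorem therefore gives, as in \cite{Panzo},
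\begin{equation}\label{eq:area}
\E\big[\area\strh(\mathcal{K})\big]=\int_0^\infty 2\pi\rho\,\PP(R\geq\rho)\D\rho=\pi\,\E[R^2].
\end{equation}
If $\mathcal{K}$ misses that ray, then $z$ lies in the unbounded component of $\R^2\setminus\mathcal{K}$. Hence
\begin{equation}\label{eq:inclusion}
\hull(\mathcal{K})\subset\strh(\mathcal{K}).
\end{equation}

\section{Probabilistic preliminaries}\label{sec:preliminaries}

Fix $\rho,\lambda>0$, keep the notation \eqref{eq:notation}, and abbreviate $T=T_\rho$ and $X=X_\rho$. Denote the planar heat kernel, and its Laplace transform along the axis, by
\[
p_t(z):=\frac{e^{-|z|^2/(2t)}}{2\pi t},\quad z\in\R^2,\qquad\quad
g(y):=\int_0^\infty e^{-\lambda t}p_t(y)\D t,\quad y\in\R.
\]
All convolutions are taken on $\R$.

\subsection{First passage decomposition}

\begin{lemma}\label{lem:passage}
We have
\begin{align}
(\nu*g)(y)&=g(y)\quad\text{for all }y>\rho,\label{eq:sweeping}\\
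(\nu*g)(0)&=\int_0^\infty\frac{e^{-\lambda t}}{2\pi t}\,\PP\big(\sqrt t\,\RB\geq\rho\big)\D t.\label{eq:loop}
\end{align}
\end{lemma}

\begin{proof}
Let $\PP^{t,y}$ be the law of the planar Brownian bridge from $0$ to $y\in\R$ of duration $t$. Up to any time $s<t$, it has density $p_{t-s}(y-W_s)/p_t(y)$ with respect to the law of $W$. The strong Markov property at $T$ and the Chapman--Kolmogorov equation give
\[
p_t(y)\,\PP^{t,y}(T\leq s)=\E\big[p_{t-s}(y-W_s);\,T\leq s\big]=\E\big[p_{t-T}(y-X);\,T\leq s\big].
\]
Let $s\uparrow t$, multiply by $e^{-\lambda t}$, and integrate over $t$ to get
\[
\int_0^\infty e^{-\lambda t}p_t(y)\,\PP^{t,y}(T<t)\D t
=\E\big[e^{-\lambda T}g(y-X);\,T<\infty\big]=(\nu*g)(y).
\]
For $y=0$ this is \eqref{eq:loop}, by Brownian scaling. For $y>\rho$, the horizontal coordinate of the bridge exceeds $\rho$ at all times close to $t$. The vertical coordinate is a one-dimensional bridge from $0$ to $0$, so its zeros almost surely accumulate at time $0$ and, by time reversal, at time $t$. Thus $\PP^{t,y}(T<t)=1$, which proves \eqref{eq:sweeping}.
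\end{proof}

\subsection{Factoring the kernel}

\begin{lemma}\label{lem:factor}
For every $y\in\R$, we have $g(y)=\int_\R k(u)\,k(y+u)\D u$.
\end{lemma}

\begin{proof}
Both sides are integrable in $y$. The gamma integral gives $\int_\R e^{i\xi x}k(x)\D x=(m-i\xi)^{-1/2}$, so the right-hand side has Fourier transform $|m-i\xi|^{-1}$. The left-hand side has the same transform, since
\[
\int_\R e^{i\xi y}g(y)\D y=\int_0^\infty\frac{e^{-(m^2+\xi^2)t/2}}{\sqrt{2\pi t}}\D t=\frac{1}{\sqrt{m^2+\xi^2}}.
\]
Hence the two sides agree almost everywhere. Both are even, continuous for $y>0$ by dominated convergence, and infinite at $y=0$, so they agree everywhere.
\end{proof}

By Tonelli's theorem, it follows that
\begin{equation}\label{eq:factored}
(\nu*g)(y)=\int_0^\infty k(u)\,(\nu*k)(y+u)\D u,\qquad y\in\R.
\end{equation}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

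Since $\nu$ is carried by $[\rho,\infty)$, the function $\nu*k$ vanishes on $(-\infty,\rho]$. It remains to show that the integrable function $f:=k-\nu*k$ vanishes almost everywhere on $(\rho,\infty)$. By Lemma \ref{lem:factor} and \eqref{eq:factored}, equation \eqref{eq:sweeping} says that
\[
\int_0^\infty k(u)f(y+u)\D u=0,\qquad y>\rho.
\]
Replace $y$ by $y+v$, multiply by $k(v)$, and integrate over $v>0$. For $w>0$ we have
\[
(k*k)(w)=\frac{e^{-mw}}{\pi}\int_0^w\frac{\mathrm{d}u}{\sqrt{u(w-u)}}=e^{-mw}.
\]
This is bounded and $f$ is integrable, so Fubini's theorem applies and yields
\[
0=\int_0^\infty e^{-mw}f(y+w)\D w=e^{my}\int_y^\infty e^{-mx}f(x)\D x,\qquad y>\rho.
\]
The last integral thus vanishes for every $y>\rho$, and so $f=0$ almost everywhere on $(\rho,\infty)$.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:Laplace}}\label{sec:Laplace}

Let $\lambda>0$. Integrating Proposition \ref{prop:key} against $e^{-\mu x}$ gives
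\[
\frac{\E[e^{-\lambda T-\mu X};\,T<\infty]}{\sqrt{m+\mu}}
=\int_\rho^\infty\frac{e^{-(m+\mu)x}}{\sqrt{\pi x}}\D x
=\frac{\erfc\big(\sqrt{\rho(m+\mu)}\big)}{\sqrt{m+\mu}},
\]
where we substituted $u^2=(m+\mu)x$. The two numerators are therefore equal, and by monotone convergence they remain equal at $\lambda=0$. The case $\lambda=\mu=0$ shows that $T<\infty$ almost surely.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:areas}}\label{sec:areas}

By scaling, $\PP(T\leq t)=\PP(\sqrt t\,\RM\geq\rho)$. Integrating Proposition \ref{prop:key} against $1$, and using $\int_\R k=m^{-1/2}$, we get
\begin{equation}\label{eq:BM_tail}
\int_0^\infty\lambda e^{-\lambda t}\,\PP\big(\sqrt t\,\RM\geq\rho\big)\D t=\nu(\R)=\sqrt m\int_\rho^\infty k(x)\D x.
\end{equation}
Integrating it against $k$, and using \eqref{eq:loop} and \eqref{eq:factored}, we get
\begin{equation}\label{eq:BB_tail}
\int_0^\infty\frac{e^{-\lambda t}}{2\pi t}\,\PP\big(\sqrt t\,\RB\geq\rho\big)\D t=(\nu*g)(0)=\int_\rho^\infty k(x)^2\D x.
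\end{equation}
Now take $\lambda=\frac12$, so that $m=1$, and integrate both identities against $2\rho\D\rho$ over $(0,\infty)$. Since $\int_0^\infty 2\rho\,\PP(\sqrt t\,R\geq\rho)\D\rho=t\,\E[R^2]$, the results are
\begin{align*}
2\,\E\big[(\RM)^2\big]&=\int_0^\infty x^2\,\frac{e^{-x}}{\sqrt{\pi x}}\D x=\frac34,\\
\frac1\pi\,\E\big[(\RB)^2\big]&=\int_0^\infty x^2\,\frac{e^{-2x}}{\pi x}\D x=\frac1{4\pi}.
\end{align*}
By \eqref{eq:area}, the expected areas are $\frac{3\pi}{8}$ and $\frac\pi4$. The bound for the topological hull follows from \eqref{eq:inclusion}.
\hfill\qed

\subsection{Proof of Corollary \ref{cor:laws}}\label{sec:laws}

We use the standard transform $\int_0^\infty e^{-\lambda t}h_x(t)\D t=e^{-mx}$ and the uniqueness of Laplace transforms.

\emph{(i)} Theorem \ref{thm:Laplace} gives the same value at $(\lambda,\mu)$ as at $(0,m+\mu)$. Hence $\nu(\mathrm{d}x)=e^{-mx}\,\PP(X\in\mathrm{d}x)$ for every $\lambda>0$, and so the joint law of $(T,X)$ is $h_x(t)\D t\,\PP(X\in\mathrm{d}x)$. Differentiating the case $\lambda=0$ of the theorem in $\mu>0$ gives
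\[
\E\big[Xe^{-\mu X}\big]=\sqrt{\frac{\rho}{\pi\mu}}\,e^{-\rho\mu}=\int_\rho^\infty e^{-\mu x}\frac{\sqrt\rho}{\pi\sqrt{x-\rho}}\D x,
\]
which identifies the density of $X$. The density of $T$ is then
\[
\sqrt{\frac{\rho}{2\pi^3t^3}}\int_\rho^\infty\frac{e^{-x^2/(2t)}}{\sqrt{x-\rho}}\D x.
\]
This takes the stated form after the substitution $x=\rho\cosh(v/2)$, for which $x^2=\frac12\rho^2(1+\cosh v)$ and $\mathrm{d}x/\sqrt{x-\rho}=\sqrt{\rho/2}\,\cosh(v/4)\D v$.

\emph{(ii)} Scaling gives $\PP(\RM\geq\rho)=\PP(T_\rho\leq1)=\PP(T_1^{-1/2}\geq\rho)$, and the density follows from (i) by a change of variables. Let $\tau$ be an independent exponential variable with mean $2$. By \eqref{eq:BM_tail} with $m=1$, the product $\sqrt\tau\,\RM$ has density $e^{-x}/\sqrt{\pi x}$. Its moment of order $p>-\frac12$ is $\Gamma(p+\frac12)/\sqrt\pi$, and it remains to divide by $\E[\tau^{p/2}]=2^{p/2}\Gamma(\frac p2+1)$.

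\emph{(iii)} Insert $k(x)^2=(\pi x)^{-1}\int_0^\infty e^{-\lambda t}h_{2x}(t)\D t$ into \eqref{eq:BB_tail} with $\rho=1$. As $\lambda>0$ is arbitrary, for almost every $t>0$ we have
\[
\PP\big(\RB\geq t^{-1/2}\big)=2\pi t\int_1^\infty\frac{h_{2x}(t)}{\pi x}\D x
=\int_1^\infty\frac{4e^{-2x^2/t}}{\sqrt{2\pi t}}\D x=\PP\big(\tfrac12|Z|\geq t^{-1/2}\big).
\]
The two tail functions agree on a dense subset of $(0,\infty)$, so the laws coincide.
\hfill\qed

\section{Future directions}\label{sec:open}

\begin{enumerate}
\item \textbf{Stable processes}\\
Panzo \cite{Panzo} asks for the expected star hull area of the isotropic $\alpha$-stable process with $1<\alpha<2$. The analogue of $g$ has Fourier transform $\frac1{2\pi}\int_\R\big(\lambda+(\xi^2+\eta^2)^{\alpha/2}\big)^{-1}\D\eta$. Are its one-sided factors tractable enough to play the role of $k$?

\item \textbf{The sight hull}\\
The expected areas $\frac{3\pi}{8}-\frac12$ and $\frac{5\pi}{24}$ found in \cite{swallowing} concern the points from which every ray meets the trace. Can they also be derived from Proposition \ref{prop:key} without the skew-product representation?
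\end{enumerate}

\end{document}
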